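\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lmm}[thrm]{Lemma}
\newtheorem{prpstn}[thrm]{Proposition}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}

\title{A short proof of the Guth--Maynard large values estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the large values estimate of Guth and Maynard for Dirichlet polynomials, at full strength. We keep their cubic trace, but we do not need Heath-Brown's theorem on difference sets, an approximate functional equation, or their iterative bound for sums over affine transformations.
\end{abstract}
\maketitle

\section{Introduction}

This paper contains a short proof of the following theorem of Guth and Maynard \cite[Theorem 1.1]{GM}.

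\begin{thrm}[Large values estimate]\label{thrm:Main}
Let $N\ge 1$, $T\ge 2$ and $V>0$, and let
\[
D(t)=\sum_{N\le n\le 2N}b_n n^{it}
\]
have complex coefficients $|b_n|\le 1$. If $W\subset[0,T]$ is a $1$-separated set of $R$ points, at each of which $|D(t)|\ge V$, then for every $\epsilon>0$
\[
R\ll_\epsilon T^{\epsilon}\Bigl(N^2V^{-2}+N^{18/5}V^{-4}+TN^{12/5}V^{-4}\Bigr).
\]
\end{thrm}

The classical benchmark is
\begin{equation}\label{eq:Classical}
R\ll_\epsilon T^\epsilon\Bigl(N^2V^{-2}+T\min(NV^{-2},N^4V^{-6})\Bigr),
\end{equation}
which is the better of the mean value theorem and the Hal\'asz--Montgomery--Huxley estimate \cite{Hu,M}. Theorem \ref{thrm:Main} is stronger when $N^{7/10}<V<N^{4/5}$ and $T\ge N^{6/5}$. It is the new input behind the zero density exponent $30/13$ and the prime number theorem in intervals of length $x^{17/30+\epsilon}$. For those deductions see \cite[Section 13]{GM}.

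Beyond calculus and linear algebra, our proof uses only Poisson summation, Parseval's identity and the divisor bound. Even \eqref{eq:Classical} is recovered along the way.

\subsection{Background}

Guth and Maynard bound the largest eigenvalue of a Gram matrix through the trace of its cube. They apply Poisson summation, leave the oscillatory integrals unevaluated, and exploit the homogeneity of the integrand. What remains is controlled by the additive energy of $W$, which they estimate by a third moment over fractions $n/n'$ sorted according to $\gcd(n,n')$. These ideas are theirs, and we keep all of them. Their proof also rests on three substantial tools, which we remove.

\begin{enumerate}
\item \emph{Heath-Brown's theorem on difference sets} \cite{HB}. This is used three times in \cite{GM}: for the terms with one zero frequency, and for discrete second and fourth moments. We replace it by a single application of the mean value theorem (Lemma \ref{lmm:Fractions}). The discrete fourth moment and the case analysis of \cite[Section 11]{GM} then disappear.
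\item \emph{The bound for sums over affine transformations} \cite[Section 9]{GM}. This is proved by an iteration, and is applied after dyadic decomposition and smoothing. That proof already uses Poisson summation and the divisor bound in one variable. We first symmetrize by the arithmetic-geometric mean inequality. Poisson summation then produces a sum of squares, which can be estimated directly. Proposition \ref{prpstn:Cubic} thereby takes the place of most of \cite[Sections 7--10]{GM}.
\item \emph{The approximate functional equation} \cite[Lemma 6.2]{GM}. We instead apply the homogeneity argument to the quadratic trace as well as to the cubic trace (Lemma \ref{lmm:Dilation}).
\end{enumerate}

The other proofs of Theorem \ref{thrm:Main} that we know of are its extensions to characters by Chen, Gupta and Li \cite{CGL} and to $\ell^q$-bounded coefficients by Cossaboom \cite{C}. Both follow the plan of \cite{GM}, including its use of Heath-Brown's theorem. Our intermediate bound \eqref{eq:Key3} appears, in the main range of the parameters, in \cite[Proposition 3.1]{CGL}.

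Two of our devices appear in the work of Wang and Li \cite{WL} on polynomials of length at most $T^{1/2}$. They remove the zero frequency from a Gram matrix in operator norm \cite[Section 4.1]{WL}, as we do in Lemma \ref{lmm:Spectral}. They also bound a quadratic trace by inserting the majorant $|D|^2/V^2$, and deduce Huxley's estimate \cite[Lemmas 3.3 and 4.1]{WL}. We take this second idea from them, and Proposition \ref{prpstn:Quadratic} is a case of their bound. Our observation is that this device is exactly strong enough to replace Heath-Brown's theorem throughout the proof of Theorem \ref{thrm:Main}.

\subsection{Notation and standard inequalities}

Fix $\epsilon\in(0,1)$. Implied constants may depend on $\epsilon$ and on nothing else. By $A\lessapprox B$ we mean $A\ll T^{c\epsilon}B$ for some absolute constant $c$; as $\epsilon$ is arbitrary, such factors are harmless. We put $e(x)=e^{2\pi ix}$ and $\widehat f(\xi)=\int f(x)e(-\xi x)\,dx$. The norm of a matrix is its operator norm, and $d(k)\ll k^\epsilon$ is the divisor function.

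We need three standard inequalities, going back to Gallagher and Montgomery (see \cite{M}), and we recall their proofs. First, if $f$ is continuously differentiable on an interval $I$ of length $\delta$, then for $x\in I$
\begin{equation}\label{eq:Sobolev}
|f(x)|\le \frac1\delta\int_I|f|+\int_I|f'|,
\end{equation}
by averaging $f(x)=f(y)+\int_y^xf'$ over $y\in I$. Second, for finitely many real $\lambda_j$ and complex $c_j$,
\begin{equation}\label{eq:Fejer}
\int_{\theta_0}^{\theta_0+L}\Bigl|\sum_jc_je^{i\lambda_j\theta}\Bigr|^2d\theta\ll L\sum_{|\lambda_j-\lambda_k|\le 1/L}|c_jc_k|.
\end{equation}
To see this, insert the weight $\phi((\theta-\theta_0)/L)$ with $\phi(\theta)=4\theta^{-2}\sin^2(\theta/2)$, extend the integral to $\mathbb R$, and use $\int\phi(\theta)e^{i\lambda\theta}d\theta=2\pi\max(1-|\lambda|,0)$. Third, for $1\le Y\le X$ and a $1$-separated set $W\subset[0,T]$, we have the mean value theorem
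\begin{equation}\label{eq:MVT}
\sum_{t\in W}\Bigl|\sum_{Y\le n\le X}a_nn^{it}\Bigr|^2\ll (T+X)\log\Bigl(\frac{2X}{Y}\Bigr)\sum_n|a_n|^2.
\end{equation}
Indeed, put $A(t)=\sum a_n(n/Y)^{it}$. By \eqref{eq:Sobolev} the left side is at most $\int_0^{T+1}(|A|^2+2|AA'|)$. Now use Cauchy--Schwarz and \eqref{eq:Fejer}, in which each $n$ is paired with $O(1+X/T)$ integers.

\section{Sketch outline}

This section is only a guide, and nothing in it is used later. The essential case is $T=N^{6/5}$ and $N^{7/10}\le V\le N^{4/5}$, where the goal is $R\lessapprox N^{18/5}V^{-4}$.

The Gram matrix of the vectors $(n^{it})_n$, $t\in W$, has an eigenvalue $\gg RV^2/N$. Applying Poisson summation and removing the zero frequency leaves a Hermitian matrix $B$ whose negative eigenvalues are $O(N)$. Consequently
\[
(RV^2/N)^3\ll N^3+N\tr(B^2)+|\tr(B^3)|.
\]
Writing $F(x)=\sum_{t\in W}x^{it}$, we show that in this range
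\begin{gather*}
\tr(B^2)\lessapprox RTN^2V^{-2},\qquad
|\tr(B^3)|\lessapprox T^2R^{3/2}+TN\int_{x\asymp1}|F|^3,\\
\int_{x\asymp1}|F|^3\lessapprox RN^2V^{-2}.
\end{gather*}
Solving for $R$ gives the goal.

The first and third of these estimates require a mean square bound for $F$ at fractions of height at most $T/N$. This is a question about a Dirichlet polynomial of length $T/N$ on the difference set $W-W$. Multiplying that polynomial by $D$, which is large on $W$, produces one of length $T$, and at this length the mean value theorem is efficient. The resulting bound exceeds the diagonal contribution by a factor $TN/(RV^2)$. At the target value of $R$ this factor is $V^2N^{-7/5}$, which is exactly the room available in the term $N\tr(B^2)$.

\section{Reduction to the main proposition}

We obtain Theorem \ref{thrm:Main} by Huxley's subdivision from two bounds, one coming from a quadratic trace and the other from a cubic trace.

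\begin{prpstn}\label{prpstn:Key}
Under the hypotheses of Theorem \ref{thrm:Main}, suppose also that $N\le T$. Then
\begin{align}
R&\lessapprox N^2V^{-2}+TN^4V^{-6},\label{eq:Key2}\\
R&\lessapprox N^2V^{-2}+T^{1/2}N^3V^{-4}+T^{4/3}N^2V^{-4}.\label{eq:Key3}
\end{align}
\end{prpstn}

\begin{proof}[Proof of Theorem \ref{thrm:Main} assuming Proposition \ref{prpstn:Key}]
If $N>T$, then \eqref{eq:MVT} gives $RV^2\ll N^2$. If $N\le T$ and $V\ge N^{4/5}$, then $N^4V^{-6}\le N^{12/5}V^{-4}$, so \eqref{eq:Key2} suffices.

Now let $N\le T$ and $V<N^{4/5}$. Cover $[0,T]$ by at most $1+T/T_0$ intervals of length $T_0=2N^{6/5}$. Translating $t$ only changes the phases of the $b_n$, so \eqref{eq:Key3} applies to each interval with $T_0$ in place of $T$. All three of its terms are then $O(N^{18/5}V^{-4})$. Since $T_0\ll T^{6/5}$, we conclude that
\[
R\lessapprox(1+TN^{-6/5})N^{18/5}V^{-4}.\qedhere
\]
\end{proof}

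From now on we assume the hypotheses of Proposition \ref{prpstn:Key}, with $W$ non-empty, and we set
\[
M:=T^{1+\epsilon}/N,\qquad J:=[1/36,36],\qquad F(x):=\sum_{t\in W}x^{it}\quad(x>0).
\]
Note that $1\le M\le T^2$, that $R\le T+1$, and that $|F(1/x)|=|F(x)|\le R$. Let
\[
E:=\#\{(t_1,t_2,t_3,t_4)\in W^4:\ |t_1+t_2-t_3-t_4|\le1\}
\]
be the additive energy of $W$. Substituting $x=e^\theta$ and applying \eqref{eq:Fejer} to $F(x)$, $xF'(x)$ and $F(x)^2$ gives
\begin{equation}\label{eq:Moments}
\int_J|F|^2\ll R,\qquad \int_J|F'|^2\ll T^2R,\qquad\int_J|F|^4\ll E.
\end{equation}

\section{The matrix $B$ and its traces}

Fix a smooth function $w\ge0$ which is supported on $[1/2,3]$ and equals $1$ on $[1,2]$, and put $h_\tau(u)=w(u)u^{i\tau}$. Define a matrix $B$, indexed by $t,t'\in W$, by
\[
B_{t,t'}:=N\sum_{0<|m|\le M}\widehat h_{t-t'}(mN).
\]
It is Hermitian, because $\widehat h_{-\tau}(-\xi)$ is the complex conjugate of $\widehat h_\tau(\xi)$.

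\begin{lmm}[From large values to traces]\label{lmm:Spectral}
We have $RV^2/N\ll N+\|B\|$. Moreover
\[
\|B\|^2\le\tr(B^2)\qquad\text{and}\qquad\|B\|^3\ll|\tr(B^3)|+N\tr(B^2).
\]
\end{lmm}

\begin{proof}
Let $U$ be the matrix with entries $U_{t,n}=w(n/N)^{1/2}(n/N)^{it}$, and let $G=UU^*$. Extending $\mathbf b=(b_n)$ by zero, we have $|(U\mathbf b)_t|=|D(t)|$, and so
\[
RV^2\le\|U\|^2\|\mathbf b\|_2^2\le 2N\|G\|.
\]
By Poisson summation,
\[
G_{t,t'}=\sum_nh_{t-t'}(n/N)=N\sum_{m\in\mathbb Z}\widehat h_{t-t'}(mN).
\]
For $|\tau|\le T$, integration by parts gives $\widehat h_\tau(0)\ll(1+\tau^2)^{-1}$ and $\widehat h_\tau(\xi)\ll(T/|\xi|)^j$ with $j=\lceil3/\epsilon\rceil$. The latter bound shows that $\sum_{|m|>M}|\widehat h_\tau(mN)|\ll MT^{-\epsilon j}\le 1/T$. Hence
\[
|(G-B)_{t,t'}|\ll\frac N{1+(t-t')^2}+\frac NT.
\]
As $W$ is $1$-separated, every absolute row sum of the Hermitian matrix $G-B$ is $O(N)$. Thus $\|G-B\|\le CN$ with $C\ll1$, which proves the first claim.

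The second claim holds for any Hermitian matrix. For the third, note that $G$ is positive semidefinite, so every eigenvalue $\mu$ of $B$ satisfies $\mu\ge-CN$. Therefore $|\mu|^3\le\mu^3+2CN\mu^2$, and we sum this over the eigenvalues.
\end{proof}

The next lemma is the homogeneity observation of \cite[Proposition 7.1]{GM}. We phrase it as an average over dilations, which keeps the variables symmetric and covers both traces. Put
\[
K(y):=\frac1{1+N^2y^2},
\]
and note that $K(ry)\le36K(y)$ for $r\ge1/6$.

\begin{lmm}[Averaging over dilations]\label{lmm:Dilation}
Let $k\in\{2,3\}$ and let $\Phi(\mathbf u)=\prod_{j=1}^kF(u_j/u_{j-1})$, with indices taken modulo $k$. Then
\[
|\tr(B^k)|\ll N^k\sum_{0<|m_1|,\dots,|m_k|\le M}\int_{[1/6,6]^k}|\Phi(\mathbf u)|\,K(\mathbf m\cdot\mathbf u)\,d\mathbf u.
\]
\end{lmm}

\begin{proof}
The sum of $\prod_ju_j^{i(t_j-t_{j+1})}$ over $t_1,\dots,t_k\in W$ is $\Phi(\mathbf u)$. Expanding the trace therefore gives $\tr(B^k)=N^k\sum_{\mathbf m}I_{\mathbf m}$, where
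\[
I_{\mathbf m}=\int_{(0,\infty)^k}\Phi(\mathbf u)\,e(-N\mathbf m\cdot\mathbf u)\prod_jw(u_j)\,d\mathbf u.
\]
For $r>0$, change variables from $\mathbf u$ to $r\mathbf u$. This leaves $\Phi$ unchanged. Multiplying by $w(r)$ and integrating over $r$, we obtain
\[
I_{\mathbf m}\int w(r)\,dr=\int\Phi(\mathbf u)\Bigl(\int e(-rN\mathbf m\cdot\mathbf u)\,r^kw(r)\prod_jw(ru_j)\,dr\Bigr)d\mathbf u.
\]
The inner integral vanishes unless $\mathbf u\in[1/6,6]^k$. For such $\mathbf u$ it is $O(K(\mathbf m\cdot\mathbf u))$, by the trivial bound and two integrations by parts.
\end{proof}

\section{The contribution of the quadratic trace}

This section is devoted to the following estimate.

\begin{prpstn}[Quadratic trace bound]\label{prpstn:Quadratic}
We have $\tr(B^2)\lessapprox RTN^2V^{-2}$.
\end{prpstn}

It rests on our substitute for Heath-Brown's theorem, which will be used again in Section \ref{sec:Energy}.

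\begin{lmm}[Fractions of small height]\label{lmm:Fractions}
Uniformly for $y>0$,
\[
\sum_{1\le a,b\le M}\frac{|F(ya/b)|^2}{\sqrt{ab}}\lessapprox RTNV^{-2}.
\]
\end{lmm}

\begin{proof}[Proof of Proposition \ref{prpstn:Quadratic} assuming Lemma \ref{lmm:Fractions}]
In Lemma \ref{lmm:Dilation} with $k=2$, put $u_1=xu_2$, $b=|m_1|$ and $a=|m_2|$. Since $|m_1x+m_2|\ge|bx-a|$, we find
\[
\tr(B^2)\ll N^2\sum_{1\le a,b\le M}\int_J|F(x)|^2K(bx-a)\,dx.
\]
Write $x=e^\theta a/b$. For $x\in J$ we have $|\theta|\le\log(36M)$, $dx\ll d\theta$, and
\[
|bx-a|=2\sqrt{abx}\,|\sinh(\theta/2)|\gg\sqrt{ab}\,|\theta|.
\]
It follows that
\[
K(bx-a)\ll\frac1{1+N\sqrt{ab}\,|\theta|}\le\frac1{\sqrt{ab}\,(M^{-1}+N|\theta|)}.
\]
Lemma \ref{lmm:Fractions} with $y=e^\theta$ now gives
\[
\tr(B^2)\lessapprox N^2\cdot RTNV^{-2}\int_{|\theta|\le\log(36M)}\frac{d\theta}{M^{-1}+N|\theta|},
\]
and the last integral is $O(N^{-1}\log T)$.
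\end{proof}

\begin{proof}[Proof of Lemma \ref{lmm:Fractions}]
Let $Z(\tau)=\sum_{1\le m\le M}m^{-1/2+i\tau}$. Expanding $|F|^2$, and then using $|D(t)|\ge V$ on $W$, we see that the sum in the lemma is
\[
\sum_{t,t'\in W}y^{i(t-t')}|Z(t-t')|^2\le V^{-2}\sum_{t'\in W}\sum_{t\in W}|D(t)Z(t-t')|^2.
\]
For fixed $t'$ we have
\[
D(t)Z(t-t')=\sum_{1\le k\le2MN}c_kk^{it},\qquad c_k=\sum_{\substack{mn=k\\ m\le M}}b_nm^{-1/2-it'}.
\]
By Cauchy--Schwarz, $\sum_k|c_k|^2\le\sum_{m\le M}\sum_nd(mn)|b_n|^2/m\lessapprox N$. Since $MN=T^{1+\epsilon}$, the mean value theorem \eqref{eq:MVT} shows that the sum over $t$ is $\lessapprox TN$. There are $R$ choices of $t'$.
\end{proof}

\section{The contribution of the cubic trace}

The next estimate corresponds to \cite[Proposition 10.1]{GM}. It does not use the polynomial $D$.

\begin{prpstn}[Cubic trace bound]\label{prpstn:Cubic}
We have
\[
|\tr(B^3)|\lessapprox T^2R^{3/2}+TN\int_J|F|^3.
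\]
\end{prpstn}

\begin{proof}
Start from Lemma \ref{lmm:Dilation} with $k=3$. To the three factors of $|\Phi|$ we apply the arithmetic-geometric mean inequality in the form
\[
\alpha\beta\gamma\le\tfrac13\bigl((\alpha\beta)^{3/2}+(\beta\gamma)^{3/2}+(\gamma\alpha)^{3/2}\bigr).
\]
The function $\sum_{\mathbf m}K(\mathbf m\cdot\mathbf u)$ is symmetric in $u_1,u_2,u_3$, and $|F(1/x)|=|F(x)|$. The three terms therefore contribute equally, and we may replace $|\Phi(\mathbf u)|$ by $|F(u_1/u_3)F(u_2/u_3)|^{3/2}$. Put $u_1=xu_3$ and $u_2=yu_3$, and extend the sum over $m_3$ to all integers. With $f:=|F|^{3/2}\mathbf 1_J$, this yields
\[
|\tr(B^3)|\ll N^3\sum_{0<|m_1|,|m_2|\le M}\iint f(x)f(y)\sum_{m_3\in\mathbb Z}K(m_1x+m_2y+m_3)\,dx\,dy.
\]
Poisson summation gives
\[
\sum_{m_3\in\mathbb Z}K(z+m_3)=\frac\pi N\sum_{\ell\in\mathbb Z}e^{-2\pi|\ell|/N}e(-\ell z).
\]
When we insert this, the variables $(x,m_1)$ and $(y,m_2)$ separate, and we arrive at
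\begin{equation}\label{eq:Squares}
|\tr(B^3)|\ll N^2\sum_{\ell\in\mathbb Z}e^{-2\pi|\ell|/N}\Bigl|\sum_{0<|m|\le M}\widehat f(\ell m)\Bigr|^2.
\end{equation}

By H\"older's inequality and \eqref{eq:Moments}, $\widehat f(0)\ll R^{3/4}$. The term $\ell=0$ thus contributes $\ll N^2M^2R^{3/2}\lessapprox T^2R^{3/2}$ to \eqref{eq:Squares}.

For $\ell\ne0$, apply Cauchy--Schwarz to the sum over $m$ and collect the terms with $\ell m=k$. Each $k\neq0$ arises at most $2d(|k|)$ times, always with $|\ell|\ge|k|/M$. These terms therefore contribute
\[
\ll N^2M\sum_{k\ne0}d(|k|)e^{-2\pi|k|/(MN)}|\widehat f(k)|^2\lessapprox TN\sum_{k\in\mathbb Z}|\widehat f(k)|^2.
\]
Finally, $f$ is supported in $(0,36]$, so Parseval's identity gives
\[
\sum_{k\in\mathbb Z}|\widehat f(k)|^2=\int_0^1\Bigl(\sum_{j=0}^{35}f(x+j)\Bigr)^2dx\le36\int f^2=36\int_J|F|^3.\qedhere
\]
\end{proof}

\section{Energy bound}\label{sec:Energy}

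It remains to estimate the third moment of $F$. The passage to a sum over fractions and the treatment of small common divisors follow \cite[Lemmas 11.4 and 11.8]{GM}. Large common divisors are handled by Lemma \ref{lmm:Fractions}.

\begin{prpstn}[Third moment bound]\label{prpstn:Third}
We have
\[
\int_J|F|^3\lessapprox RN^2V^{-2}+R^{3/2}T^{1/2}NV^{-2}.
\]
\end{prpstn}

\begin{proof}
By \eqref{eq:Moments} and Cauchy--Schwarz,
\begin{equation}\label{eq:Third}
\int_J|F|^3\ll(RE)^{1/2},\qquad\int_J|F^2F'|\ll T(RE)^{1/2}.
\end{equation}
It is therefore enough to show that
\begin{equation}\label{eq:Energy}
E\lessapprox RN^4V^{-4}+R^2TN^2V^{-4}.
\end{equation}

Let $P(t)=\sum_nb_n(n/N)^{it}$, so that $|P|=|D|$. The derivative $P'$ has the same form, with coefficients $ib_n\log(n/N)$, and these are also bounded by $1$. Given $t_1,t_2,t_3\in W$, put $\tau=t_1+t_2-t_3$. At most three points of $W$ lie in $[\tau-1,\tau+1]$. If there is at least one, then \eqref{eq:Sobolev} applied to $P^2$ gives
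\[
V^2\ll\int_{-1}^1\bigl(|P(\tau+s)|^2+|P'(\tau+s)|^2\bigr)\,ds.
\]
Hence $V^2E$ is bounded by a constant times the sum of these integrals over all triples. The sum of $(n/n')^{i\tau}$ over all triples has modulus $|F(n/n')|^3$, so on expanding the squares we get
\begin{equation}\label{eq:Discrete}
V^2E\ll\sum_{N\le n,n'\le2N}|F(n/n')|^3.
\end{equation}

Write $n=ga$ and $n'=gb$ with $g=\gcd(n,n')$. For fixed $g$, the fractions $a/b$ lie in $[1/2,2]$ and are $\delta$-separated, where $\delta=(g/2N)^2\le1$. Apply \eqref{eq:Sobolev} to $F^3$ on the intervals $[a/b,a/b+\delta]$, which lie in $J$ and do not overlap. By \eqref{eq:Third} and the inequality $M\ge T/N$, the terms of \eqref{eq:Discrete} with $g\le2N/M$ contribute
\[
\ll\sum_{g\le2N/M}\Bigl(\frac{N^2}{g^2}+T\Bigr)(RE)^{1/2}\ll N^2(RE)^{1/2}.
\]
In the remaining terms $a,b\le M$, and each pair $(a,b)$ occurs for at most $2N/\sqrt{ab}$ values of $g$. By the trivial bound $|F|\le R$ and Lemma \ref{lmm:Fractions}, they contribute at most
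\[
2NR\sum_{1\le a,b\le M}\frac{|F(a/b)|^2}{\sqrt{ab}}\lessapprox R^2TN^2V^{-2}.
\]
Altogether $V^2E\lessapprox N^2(RE)^{1/2}+R^2TN^2V^{-2}$, and solving for $E$ gives \eqref{eq:Energy}.
\end{proof}

\begin{rmk}
As in \cite{GM}, the pointwise bound on the coefficients is needed only for \eqref{eq:Discrete}. Every other step uses just $\sum|b_n|^2\le2N$.
\end{rmk}

\section{Proof of the large values bounds}

\begin{proof}[Proof of Proposition \ref{prpstn:Key}]
Lemma \ref{lmm:Spectral} and Proposition \ref{prpstn:Quadratic} give
\[
(RV^2/N)^2\ll N^2+\tr(B^2)\lessapprox N^2+RTN^2V^{-2},
\]
and solving for $R$ yields \eqref{eq:Key2}.

We turn to \eqref{eq:Key3}. If $V^2\le N^2T^{-1/2}$, then \eqref{eq:MVT} already gives
\[
R\ll TNV^{-2}\le T^{1/2}N^3V^{-4}.
\]
So assume that $V^2>N^2T^{-1/2}$. By Lemma \ref{lmm:Spectral} and Propositions \ref{prpstn:Quadratic}, \ref{prpstn:Cubic} and \ref{prpstn:Third},
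\begin{align*}
(RV^2/N)^3&\ll N^3+N\tr(B^2)+|\tr(B^3)|\\
&\lessapprox N^3+RTN^3V^{-2}+T^2R^{3/2}+T^{3/2}N^2V^{-2}R^{3/2}.
\end{align*}
Our assumption on $V$ makes the fourth term smaller than the third. According as the first, second or third term is the largest, we obtain
\[
R\lessapprox N^2V^{-2},\qquad R\lessapprox T^{1/2}N^3V^{-4}\qquad\text{or}\qquad R\lessapprox T^{4/3}N^2V^{-4}.
\]
This proves \eqref{eq:Key3}, and with it Theorem \ref{thrm:Main}.
\end{proof}

\end{document}
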